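# Dirichlet moment tensors and the computational threshold for inference in Latent Dirichlet Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posterior inference for a single document is the basic computational task in Latent Dirichlet Allocation. Sontag and Roy observed that posterior sampling is tractable when the Dirichlet parameter $\alpha$ is at least one, proved it NP-hard when $\alpha$ is extremely small, and left the general question open. We settle it. For every fixed $\alpha<1$, no efficient sampler exists unless NP = RP, and the likelihood is NP-hard to approximate within a factor exponential in the document length. With $K$ topics and varying $\alpha$, inference is tractable if $K(1-\alpha)$ is bounded, and hard if this quantity grows like a power of $K$. Finally, for documents drawn from the model with fixed total concentration, we give a quasi-polynomial sampler and show that a polynomial one would break subexponential learning parity with noise.

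*Keywords:* Dirichlet distribution, moment tensor, Latent Dirichlet Allocation, posterior sampling, hardness of approximation.

## 1. Introduction

Hierarchical models are useful to the extent that their latent variables can be inferred. In Latent Dirichlet Allocation (LDA) [5], and in the admixture model of population genetics [14], each group of observations has its own proportions over $K$ topics, drawn from a Dirichlet distribution. Even with known topics, one must sample the latent variables to describe a document, and integrate them out to evaluate a model on held-out data [18]. Both tasks are usually carried out by Markov chain or variational methods without guarantees.

In this paper we determine when guarantees are possible. The question was posed by Sontag and Roy [16]. For a symmetric prior with parameter $\alpha\ge1$, they noted that the posterior is log-concave and can be sampled in polynomial time. They proved that sampling is NP-hard for an extremely small $\alpha$ that shrinks with the instance. The range left open contains the sparse priors used in practice, such as $\alpha=0.1$ or $\alpha=50/K$ with many topics [10].

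Some of our proofs use the correspondence of Do, Chakraborty, Terhorst and Nguyen [7]. They decompose Dirichlet moment tensors into diagonal tensors, and so express the LDA likelihood through mixtures of product distributions. They use this to study identifiability and contraction rates. We read the same identity as a partition function in which every block of words pays a factor $\alpha$.

We prove three results. First, the computational threshold is exactly $\alpha=1$ (Theorem 1). The main step is that integrating out a topic can produce a strictly log-*convex* factor whenever $\alpha<1$ (Lemma 2). Second, when $\alpha$ varies with $K$, the governing quantity is $K(1-\alpha)$ (Theorem 2). Third, hardness persists for documents generated by the model itself (Theorem 3).

Theorems 1 and 2 concern worst-case inputs, and the lower bound in Theorem 3 rests on a cryptographic assumption. None of them says that a particular corpus is difficult.

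Section 2 presents the expansion and the main results. Section 3 gives the algorithms and Section 4 the reductions. Section 5 treats documents drawn from the model. Open questions are discussed in Section 6, and Lemma 2 is proved in Section 7.

### 1.1. Notations

We write $[N]=\{1,\dots,N\}$ and $a^{[j]}=a(a+1)\cdots(a+j-1)$. The set of partitions of $[N]$ is $\mathcal P(N)$, and $e_k$ is the $k$th coordinate vector. Gamma distributions have unit scale. Total variation distance is denoted by $d_{TV}$.

## 2. LDA likelihoods as sums over partitions

### 2.1. The model and its inference problems

Let $\theta_1,\dots,\theta_K$ be probability vectors on a finite vocabulary. A document $x=(x_1,\dots,x_N)$ is generated by
$$q\sim\mathrm{Dir}(\alpha,\dots,\alpha),\qquad z_i\mid q\overset{\text{iid}}\sim\mathrm{Categorical}(q),\qquad x_i\mid z\overset{\text{ind}}\sim\mathrm{Categorical}(\theta_{z_i}).$$
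Put $\bar\alpha=K\alpha$ and $a_i=(\theta_{1x_i},\dots,\theta_{Kx_i})$, and let $N_k(z)$ count the words assigned to topic $k$. With $g_1,\dots,g_K$ independent $\mathrm{Gamma}(\alpha)$ variables,
$$Z_\alpha:=\bar\alpha^{[N]}p(x)=\sum_{z\in[K]^N}\prod_{i}a_{iz_i}\prod_k\alpha^{[N_k(z)]}=\mathbb E\prod_i\langle g,a_i\rangle.\tag{1}$$
The posterior $p(z\mid x)$ is proportional to the summand. To draw from it, one may first draw $g$ from its law tilted by $\prod_i\langle g,a_i\rangle$. The $z_i$ are then drawn independently, with probabilities proportional to $a_{ik}g_k$.

These formulas make sense for arbitrary nonzero vectors $a_i\ge0$, and every such family comes from an LDA model up to a common factor. Indeed, give position $i$ its own word, with probability $a_{ik}/s$ under topic $k$, where $s=2\max_k\sum_ia_{ik}$. Put the remaining mass of each topic on an *anchor word* that belongs to that topic alone. We may therefore specify instances by the vectors $a_i$.

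An input consists of rational topics and a document of positive probability, listed word by word. Its size is denoted by $I$. The parameter $\alpha=\alpha_K$ is a positive rational computable in time polynomial in $K$, and may be constant.

**Definition 1.** An algorithm *approximates the likelihood within a factor $R$* if its output lies in $[p(x)/R,\,Rp(x)]$ with probability at least $3/4$.

*Inference with accuracy $\eta$* means approximating the likelihood within $1+\eta$, and sampling within total variation distance $\eta$ of $p(z\mid x)$. Inference is *tractable* if this can be done in randomized time $\mathrm{poly}(I,1/\eta)$.

A *weak sampler* is a randomized polynomial-time algorithm whose output law is within total variation distance $1-I^{-b}$ of $p(z\mid x)$, for some constant $b$.

### 2.2. Expansion in mixtures of products

For $S\subset[N]$ let $\mu(S)=\sum_k\prod_{i\in S}a_{ik}$. Thus $\mu(S)/K$ is the likelihood of the words in $S$ under the uniform mixture of product distributions.

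**Lemma 1** ([7, Lemma 1 and Theorem 1]). *We have*
$$Z_\alpha=\sum_{\mathcal S\in\mathcal P(N)}\alpha^{|\mathcal S|}\prod_{S\in\mathcal S}(|S|-1)!\,\mu(S).\tag{2}$$
*In particular, $z$ can be generated by drawing a partition $\mathcal S$ with the Ewens probability $\bar\alpha^{|\mathcal S|}\prod_S(|S|-1)!/\bar\alpha^{[N]}$, and giving each block an independent uniform topic.*

*Proof.* The $j$th cumulant of $\mathrm{Gamma}(\alpha)$ is $\alpha(j-1)!$. The joint cumulant of $(\langle g,a_i\rangle)_{i\in S}$ is therefore $\alpha(|S|-1)!\,\mu(S)$, and (2) is the moment–cumulant formula. For the second claim take $a_i=e_{z_i}$. ∎

Call a topic a *leaf* if it carries weight one on $m$ words with identical vectors, and weight zero on all other words. Let $y\ge0$ be the contribution of the remaining topics to $\langle g,a_i\rangle$ for these words. Integrating out the leaf gives the factor
$$\psi_m(y)=\mathbb E(y+g_0)^m,\qquad g_0\sim\mathrm{Gamma}(\alpha).$$
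In the partition expansion of this moment, a singleton has weight $y+\alpha$, and a block of size $j\ge2$ has weight $\alpha(j-1)!$. By the exponential formula, $\sum_m\psi_m(y)s^m/m!=e^{ys}(1-s)^{-\alpha}$. Hence
$$\frac{\psi_m(y)}{m!}=\sum_{j=0}^mc_{m-j}\frac{y^j}{j!},\qquad c_j:=\frac{\alpha^{[j]}}{j!}=\prod_{i=1}^j\Big(1-\frac{1-\alpha}i\Big).\tag{3}$$
For $\alpha<1$ and $i\ge2$, Bernoulli's inequality gives $1-(1-\alpha)/i\ge(1-1/i)^{1-\alpha}$. Therefore
$$\alpha j^{-(1-\alpha)}\le c_j\le1\qquad(j\ge1).\tag{4}$$

**Lemma 2.** *Let $0<\alpha<1$, and let $m\ge3$ satisfy $(m-1)!\ge4m^4/(\alpha^2(1-\alpha))$. Then $\ell=\log\psi_m$ satisfies*
$$0\le\ell'\le1/\alpha\ \text{ on }[0,\infty),\qquad \ell''\ge\kappa:=\frac{\alpha^2(1-\alpha)}{12m^4}\ \text{ on }[0,1].$$

**Remark 1.** The threshold can already be seen at order two. Here $\psi_2(y)=(y+\alpha)^2+\alpha$ is the sum of a rank-one term and a diagonal term, and $(\log\psi_2)''(0)$ has the sign of $\alpha-\alpha^2$. Higher orders give curvature nearly proportional to $1-\alpha$ on a fixed interval, which Theorem 2 requires.

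### 2.3. Main results

**Theorem 1** (Threshold). *Let $\alpha$ be fixed.*

*(a) If $\alpha\ge1$, inference is tractable.*

*(b) If $\alpha<1$, there is $c=c(\alpha)>0$ such that approximating the likelihood within $e^{cN}$ is NP-hard. Moreover, no weak sampler exists unless NP = RP. Both claims hold even if every word belongs to at most three topics and every topic has an anchor word of probability at least $1/2$.*

**Theorem 2** (Varying parameter). *Let $\alpha=\alpha_K<1$ and $D=K(1-\alpha)$.*

*(a) Inference with accuracy $\eta$ is possible in time $(N+1)^{O(D)}\mathrm{poly}(I,1/\eta)$. The likelihood can also be approximated within $2\alpha^{-N/2}$ in polynomial time.*

*(b) Suppose $D\ge K^\delta$ for some $\delta>0$ and all large $K$. Then approximating the likelihood within a factor $2$ is NP-hard, and no weak sampler exists unless NP = RP.*

*(c) There are absolute constants $\alpha_0,c_*>0$ such that, if $\alpha_K\le\alpha_0$ for all large $K$, approximating the likelihood within $\alpha^{-c_*N}$ is NP-hard.*

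For the next result, call an algorithm an *average-case sampler* if, given the topics, $x$ and $\eta$, its output $\hat z$ satisfies
$$\mathbb E_{x\sim p}\,d_{TV}\big(\mathrm{Law}(\hat z\mid x),\,p(\cdot\mid x)\big)\le\eta$$
for all topics and all $N$.

In *learning parity with noise* (LPN), one receives independent pairs $(b,y)$ with $b$ uniform in $\mathbb F_2^h$. The task is to decide whether $y$ is uniform and independent of $b$, or $y=\langle b,s\rangle+e$ for a secret $s$ and noise $e\sim\mathrm{Bernoulli}(\tau)$. For fixed $\tau\in(0,1/2)$, the best running time we know of is $2^{O(h/\log h)}$ [6].

**Theorem 3** (Documents drawn from the model). *Fix a rational $\bar\alpha>0$ and let $\alpha=\bar\alpha/K$.*

*(a) There is an average-case sampler running in time $(KN+1)^{O(\log(2N/\eta))}\mathrm{poly}(I)$.*

*(b) If some average-case sampler runs in time $\mathrm{poly}(I,1/\eta)$, then LPN can be solved in time $2^{O(\sqrt h\log h)}$ for every fixed $\tau<1/2$.*

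| Prior | Documents | Complexity of sampling |
|---|---|---|
| $\alpha\ge1$ fixed | arbitrary | polynomial [16] |
| $\alpha<1$, $K(1-\alpha)=O(1)$ | arbitrary | **polynomial** |
| $\alpha<1$ fixed, or $K(1-\alpha)\ge K^\delta$ | arbitrary | **NP-hard** |
| $\alpha=\bar\alpha/K$ | drawn from the model | **quasi-polynomial; not polynomial under subexponential LPN** |

*Table 1. Entries in bold are proved here.*

**Remark 2.**

(i) If $D=K^{o(1)}$, Theorem 2(a) gives running time $\exp(I^{o(1)})$ at constant accuracy. So the hypothesis of Theorem 2(b) cannot be relaxed to this range unless NP has randomized subexponential algorithms.

(ii) For $\alpha\le\alpha_0$, parts (a) and (c) show that the best approximation factor in polynomial time is $\alpha^{-\Theta(N)}$, unless NP = RP.

(iii) Topics with anchor words are linearly independent, which is the most favorable setting for identifiability in [7]. This property does not make inference easy.

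The quantities usually reported in applications are hard as well.

**Corollary 1.** *Fix $\alpha<1$, and let $c$ be as in Theorem 1. Unless NP = RP, no randomized polynomial-time algorithm approximates the perplexity $p(x)^{-1/N}$, or all posterior means $\mathbb E[q_k\mid x]$, within a factor $e^c$.*

*Nor does any algorithm output, in time $\mathrm{poly}(I,1/\eta)$, a probability vector $\hat q$ that can be coupled with a posterior draw $q$ so that $\mathbb P(\|\hat q-q\|_1\le\eta)\ge1/2$.*

### 2.4. Remarks on related work

Theorem 1(a) is the observation of Sontag and Roy [16]; we include a short proof because the other algorithms build on it. Their hardness proof uses set cover, and our Proposition 1 is a gap version of that idea. It reaches only small constants $\alpha$, whereas Proposition 2 reaches every $\alpha<1$. We are not aware of an earlier hardness result for sampling at any fixed $\alpha$.

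Arora et al. [2] estimate $q$ for documents drawn from the model, under a conditioning assumption on the topics. Jonasson [12] proves slow mixing of a particular Gibbs sampler when the topics are unknown. Meiburg [13] proves inapproximability of positive semidefinite permanents. These are Gaussian integrals of products of noncommuting quadratic forms, so that result does not cover (1).

The identity in Lemma 1 has classical antecedents; see [9, Proposition 4.7]. Reducing from maximum cut to locate a computational threshold follows Sly [15], although the gadget here is different. The last step in the proof of Theorem 3(b), from short linear dependencies to an attack on LPN, is standard in code-based cryptography; see [19].

## 3. Algorithms

We use the theorem of Dyer, Frieze and Kannan [8]. Suppose a convex body is given by a membership oracle, with inscribed and circumscribed balls of polynomially bounded radius ratio. Then its volume can be approximated within $1+\eta$ in randomized time polynomial in the dimension and $1/\eta$.

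It suffices to approximate $Z_\alpha$, by the usual self-reduction [11]. Replacing $a_i$ by $a_{ik}e_k$ restricts the sum (1) to $z_i=k$. Estimates of relative error $O(\eta/N)$ then allow $z_1,\dots,z_N$ to be drawn one after another, with total error $\eta$.

**Proof of Theorem 1(a).** Assume $K\ge2$. Rescale each $a_i$ to have largest entry one, which multiplies $Z_\alpha$ by a known constant. Put $J=\lceil\alpha\rceil$ and $r=(\alpha-1)/J\in[0,1)$. Consider the set of $(q,s,s')$ with $q$ in the simplex and
$$0\le s_i\le\langle q,a_i\rangle\quad(i\in[N]),\qquad0\le s'_{kj}\le q_k^{\,r}\quad(k\in[K],\ j\in[J]).$$
In the coordinates $q_1,\dots,q_{K-1},s,s'$, this set is convex, lies in the unit cube, and contains a ball of radius $1/(4K^2)$. Its volume is $\int\prod_kq_k^{\alpha-1}\prod_i\langle q,a_i\rangle\,dq$, which is a known multiple of $Z_\alpha$. ∎

**Proof of Theorem 2(a).** A partition of $[N]$ has at most $N$ blocks, so (2) gives $\alpha^NZ_1\le Z_\alpha\le Z_1$. An estimate of $\alpha^{N/2}Z_1$ proves the second claim.

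For the first claim, suppose that $\alpha\ge1/2$. The weight of $z$ in (1) equals its weight at $\alpha=1$ multiplied by $\rho(z)=\prod_kc_{N_k(z)}$. By (4) and $\alpha\ge e^{-2(1-\alpha)}$,
$$(e^2N)^{-D}\le\rho(z)\le1.$$
The ratio $Z_\alpha/Z_1$ is the mean of $\rho$ under the posterior at $\alpha=1$. It can be estimated within $1+\eta$ from $O((e^2N)^{2D}\eta^{-2})$ draws, each of accuracy a small multiple of $\eta(e^2N)^{-D}$.

If $\alpha<1/2$, then $K<2D$. We expand $\prod_i\langle g,a_i\rangle$ into its at most $(N+1)^K$ monomials and integrate exactly. ∎

## 4. Worst-case hardness

### 4.1. Gap problems

We use the following consequence of the PCP theorem [1, 3, 4]. There are absolute constants $d\ge3$ and $\gamma\in(0,1)$ for which two promise problems are NP-hard. In both, the input is an integer $\lambda$ and a graph with $n$ vertices, edge set $E$, degrees between $1$ and $d$, and possibly parallel edges.

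- **Vertex cover.** YES if some cover has size at most $\lambda$; NO if all covers have size at least $\lambda+\gamma n$.
- **Maximum cut.** YES if some cut has size at least $\lambda$; NO if all cuts have size at most $\lambda-\gamma n$.

A *reduction with ratio $R$* constructs vectors $a_i$, a rational number $\zeta$, and a set $\mathcal W$ of assignments decidable in polynomial time, such that
$$\text{YES: }\ Z_\alpha\ge\zeta,\quad p(\mathcal W\mid x)\ge1-e^{-\Omega(n)};\qquad\quad\text{NO: }\ Z_\alpha\le\zeta/R,\quad\mathcal W=\varnothing.$$

Suppose that such a reduction runs in polynomial time and $R\ge8$. Then approximation within $R^{1/3}$ is NP-hard. In the YES case, a weak sampler hits $\mathcal W$ with probability at least $I^{-b}-e^{-\Omega(n)}$, and in the NO case it never does. Repeating it would give NP = RP.

We may always append topics that have weight zero on every word of the document. This changes neither $Z_\alpha$ nor the posterior of $z$.

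### 4.2. Small parameters

**Proposition 1.** *Let $\alpha\le\alpha_0:=(6d)^{-d/\gamma}$. There is a reduction from vertex cover with $n$ topics, $N=|E|$ words and ratio $\alpha^{-\gamma n/2}$.*

*Proof.* Take one topic for each vertex, and one word with vector $e_u+e_v$ for each edge $uv$. Let $\zeta=\alpha^\lambda$. Let $\mathcal W$ consist of the assignments of edges to their endpoints that use fewer than $\lambda+\gamma n$ topics.

A cover of size at most $\lambda$ partitions $E$ into at most $\lambda$ stars. The corresponding term of (2) is at least $\zeta$.

There are $2^N$ assignments of nonzero weight. A used topic contributes $\alpha^{[N_k]}\le\alpha\,N_k!\le\alpha\,d^{N_k}$. Since $n/2\le N\le dn/2$, the total weight outside $\mathcal W$ is at most
$$(2d)^N\alpha^{\lambda+\gamma n}\le3^{-N}\alpha^{\gamma n/2}\zeta.$$
This proves the YES claims. In the NO case $\mathcal W$ is empty, because the used topics form a cover, and the same display bounds $Z_\alpha$. ∎

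### 4.3. All parameters below one

Let $m$ be the least integer admissible in Lemma 2, with $\ell$ and $\kappa$ as defined there. Set
$$t=\lceil C/\kappa\rceil\,\lceil\log_2(1/\kappa)\rceil,\qquad A=dt/\alpha,\qquad M=\lceil4A^2\rceil.$$
Since $1/\alpha\le1/\kappa$, a sufficiently large absolute constant $C$ ensures that
$$\gamma\kappa t/8\ge1+\log(48A).\tag{5}$$

**Proposition 2.** *For every $\alpha\in(0,1)$ there is a reduction from maximum cut with ratio $e^n$. It uses at most $n(2+dt)$ topics and $n(M+dtm)$ words, and every word belongs to at most three topics.*

*Proof.* **Step 1: The instance.** Each vertex $v$ receives two topics $v^+$ and $v^-$, and $M$ words with vector $e_{v^+}+e_{v^-}$.

Each edge, in each of its two orientations $(u,v)$, receives $t$ leaves. Each of these leaves $k$ carries $m$ words with vector
$$e_k+\frac1{2M}(e_{u^+}+e_{v^-}).$$

**Step 2: Integrating out the leaves.** Write
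$$g_{v^+}=M\sigma_vw_v,\qquad g_{v^-}=M\sigma_v(1-w_v).$$
Under the prior, $w_v\sim\mathrm{Beta}(\alpha,\alpha)$ and $M\sigma_v\sim\mathrm{Gamma}(2\alpha)$ are independent. The $M$ words of $v$ contribute the constant $(2\alpha)^{[M]}$, and turn the law of $M\sigma_v$ into $\mathrm{Gamma}(M+2\alpha)$. Below, $\mathbb E$ refers to this product law of $(\sigma,w)$.

The leaves contribute
$$\exp\Big\{t\sum_{(u,v)}\ell\Big(\frac{\sigma_uw_u+\sigma_v(1-w_v)}2\Big)\Big\}.$$
By Lemma 2, replacing every $\sigma_v$ by $1$ changes the exponent by an amount $\xi$ with $|\xi|\le A\sum_v|\sigma_v-1|$. Define
$$f(s)=\ell\Big(\frac{1+s}2\Big)+\ell\Big(\frac{1-s}2\Big)-2\ell\Big(\frac12\Big),\qquad F(w)=\sum_{uv\in E}f(w_u-w_v),$$
and $Z_*=\big((2\alpha)^{[M]}\big)^n\psi_m(1/2)^{2t|E|}$. Pairing the two orientations of each edge, we obtain for every Borel set $B\subset[0,1]^n$
$$Z_\alpha\,\mathbb P(w\in B\mid x)=Z_*\,\mathbb E\big[1_B(w)\,e^{tF(w)+\xi}\big].\tag{6}$$

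**Step 3: Removing the radial variables.** Put $r=A/M$, so that $r\le1/4$ and $Ar\le1/4$. The Gamma moment generating function gives
$$\mathbb Ee^{A(\sigma_v-1)}\le e^{-A+(M+2)(r+r^2)}\le e^{7/8},\qquad\mathbb Ee^{-A(\sigma_v-1)}\le e^{A-M(r-r^2/2)}\le e^{1/8}.$$
Hence $\mathbb Ee^{A|\sigma_v-1|}\le4$. By Jensen's inequality, $\mathbb Ee^{-A|\sigma_v-1|}\ge1/4$. Independence now yields
$$4^{-n}\le\mathbb E[e^\xi\mid w]\le4^n.\tag{7}$$

**Step 4: Comparison with cuts.** The function $f$ is even and $f(0)=0$. By Lemma 2, it satisfies $f''\ge\kappa/2$ and $|f'|\le1/(2\alpha)$ on $[-1,1]$. Consequently
$$\Delta:=f(1)\ge\kappa/4,\qquad f(s)\le\Delta|s|.$$
Let $T(w)=\sum_{uv\in E}|w_u-w_v|$. This is the average over $s\in[0,1]$ of the size of the cut $\{v:w_v>s\}$, so it is at most the maximum cut. By (6) and (7), for every real $\lambda'$,
$$Z_\alpha\,\mathbb P(T(w)\le\lambda'\mid x)\le Z_*\,4^ne^{t\Delta\lambda'}.\tag{8}$$

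For a lower bound, let $y\in\{0,1\}^n$ describe a cut of size at least $\lambda$. If $|w_v-y_v|\le1/(2A)$ for all $v$, the bound on $f'$ gives $tF(w)\ge t\Delta\lambda-n/4$.

The $\mathrm{Beta}(\alpha,\alpha)$ density is symmetric and decreasing on $(0,1/2]$. This event therefore has probability at least $(2A)^{-n}$. By (6) and (7), in the YES case,
$$Z_\alpha\ge\zeta:=Z_*\,e^{t\Delta\lambda}(12A)^{-n}.\tag{9}$$
The number $\zeta$ is rational and efficiently computable, since $e^\Delta=\psi_m(0)\psi_m(1)/\psi_m(1/2)^2$.

**Step 5: Conclusion.** Let $Y_v(z)$ indicate that the first word of $v$ is assigned to $v^+$. Let $\mathcal W$ be the set of $z$ for which the cut $Y(z)$ has size greater than $\lambda-\gamma n$.

In the NO case, $\mathcal W$ is empty. Taking $\lambda'=\lambda-\gamma n$ in (8) and using (5),
$$Z_\alpha\le\zeta\,(48A)^ne^{-t\Delta\gamma n}\le\zeta e^{-n}.$$

In the YES case, (5), (8) and (9) give
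$$\mathbb P\big(T(w)\le\lambda-\gamma n/2\mid x\big)\le(48A)^ne^{-t\Delta\gamma n/2}\le e^{-n}.$$
Given $g$, the $Y_v$ are independent $\mathrm{Bernoulli}(w_v)$ variables. Since $\mathbb P(Y_u\ne Y_v\mid g)\ge|w_u-w_v|$, the expected size of the cut is at least $T(w)$.

Changing one $Y_v$ changes this size by at most $d$. By the bounded differences inequality, the size is at most $T(w)-\gamma n/2$ with probability at most $\exp(-\gamma^2n/(2d^2))$. Thus $p(\mathcal W\mid x)\ge1-e^{-\Omega(n)}$. ∎

### 4.4. Proofs of the hardness statements

**Proof of Theorem 1(b).** For fixed $\alpha$, the numbers $m,t,M$ are constants, so $N=O(n)$. Apply Proposition 2, and realize the vectors as topics as in Section 2.1. ∎

**Proof of Theorem 2(b).** After decreasing $\delta$, we may assume that $2/\delta$ is an integer. Given an instance of an NP-complete problem, construct an instance of each gap problem. By taking disjoint copies, we may assume that their sizes are large and polynomially related.

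Let $n$ be the larger size, set $K=n^{2/\delta}$, and compute $\alpha=\alpha_K$. If $\alpha\le\alpha_0$, use Proposition 1.

Otherwise $\alpha>\alpha_0$ and $1-\alpha\ge K^{\delta-1}$. Then $m=O(\log K)$ and $t=O(K^{1-\delta}\log^5K)$. Proposition 2 runs in polynomial time and uses
$$n(2+dt)=O(K^{1-\delta/2}\log^5K)\le K$$
topics. In either case, append unused topics until there are exactly $K$. ∎

**Proof of Theorem 2(c).** Use Proposition 1 with $K=n$. Its ratio is at least $\alpha^{-\gamma N/d}$, so $c_*=\gamma/(3d)$ suffices. ∎

**Proof of Corollary 1.** The claim about perplexity restates Theorem 1(b). The claim about means follows by multiplying the $N$ predictive probabilities
$$p(x_{i+1}\mid x_1,\dots,x_i)=\sum_k\theta_{kx_{i+1}}\,\mathbb E[q_k\mid x_1,\dots,x_i].$$

For the last claim, rescale each $a_i$ to have largest entry one, and draw $\hat z_i$ with probabilities proportional to $\hat q_ka_{ik}$. On the event $\|\hat q-q\|_1\le\eta$, the conditional laws of $\hat z$ and $z$ differ in total variation by at most $\eta\sum_i\langle q,a_i\rangle^{-1}$.

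Let $Z^{(i)}$ be the sum (2) with word $i$ deleted. The partitions containing the block $\{i\}$ show that $Z_\alpha\ge\alpha Z^{(i)}$. Hence
$$\mathbb E\big[\langle q,a_i\rangle^{-1}\mid x\big]=(\bar\alpha+N-1)\frac{Z^{(i)}}{Z_\alpha}\le\frac{\bar\alpha+N}\alpha.$$
With $\eta=\alpha/(8N(\bar\alpha+N))$, the law of $\hat z$ is within $5/8$ of the posterior. This is a weak sampler. ∎

## 5. Documents drawn from the model

We now use the generative form of Lemma 1. An Ewens partition usually has few blocks, which gives the algorithm. It also has a non-negligible chance of having many equal blocks, which gives the lower bound.

**Proof of Theorem 3(a).** The number of topics used by $z$ is at most $|\mathcal S|$. Moreover,
$$\mathbb E\,2^{|\mathcal S|}=\frac{(2\bar\alpha)^{[N]}}{\bar\alpha^{[N]}}\le2(eN)^{\bar\alpha}.$$
So for some $J=O(\log(2N/\eta))$, the probability that $z$ uses more than $J$ topics is at most $\eta/2$.

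Sample from the posterior conditioned on using at most $J$ topics, with an arbitrary output if this event is null. Averaged over $x$, the error equals the probability just bounded.

There are at most $(KN+1)^J$ count vectors with at most $J$ nonzero entries, each at most $N$. Multiplying the factors $\langle g,a_i\rangle$ one at a time computes the coefficients of the corresponding monomials, and hence their weights in (1). We draw a count vector and then recover $z_N,\dots,z_1$ by tracing this recursion backwards. ∎

**Proof of Theorem 3(b).** Let $h$ be large, and put
$$r=\lceil\sqrt h\rceil,\qquad L=h^4,\qquad N=rL,\qquad K=2^{\lceil C_2\sqrt h\log h\rceil},$$
where $C_2$ is a large constant. Given arbitrary $b_1,\dots,b_K\in\{0,1\}^h$, we use the sampler to find a short linear dependency among them.

**Step 1: The model.** The vocabulary is $[h]\times\{0,1\}$. Topic $k$ is uniform on the $h$ words $(j,b_{kj})$.

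Call $z$ *balanced* if it uses exactly $r$ topics, each exactly $L$ times, and write $U(z)$ for this set of topics. There are $N!/(r!\,L!^r)$ partitions into $r$ blocks of size $L$. By Lemma 1,
$$\mathbb P(z\text{ balanced})\ge\frac{N!}{\bar\alpha^{[N]}}\,\frac{(\bar\alpha/L)^r}{r!}\prod_{i<r}\Big(1-\frac iK\Big)\ge\pi_0:=N^{-C_1r},$$
where $C_1$ is an integer depending only on $\bar\alpha$. Note that $1/\pi_0=2^{O(\sqrt h\log h)}$.

Draw $(z,x)$ from the model, and let $z'$ be an independent posterior draw given $x$. Then $(z',x)$ has the same law as $(z,x)$, and
$$\mathbb P(z,z'\text{ balanced})=\mathbb E\big[\mathbb P(z\text{ balanced}\mid x)^2\big]\ge\pi_0^2.$$

**Step 2: The two sets usually differ.** Let $X$ be the vector of word counts, which takes at most $(N+1)^{2h}$ values. Let $\mathcal E_U$ be the event that $z$ is balanced with $U(z)=U$.

By exchangeability, $\mathbb P(\mathcal E_U\mid x)$ depends only on $X$. By symmetry of the prior, $\mathbb P(\mathcal E_U)\le1/\binom Kr$. The probability that $z$ and $z'$ are balanced with the same set is therefore
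$$\sum_X\sum_U\mathbb P(\mathcal E_U,X)\,\mathbb P(\mathcal E_U\mid X)\le\frac{(N+1)^{2h}}{\binom Kr}\le\frac{\pi_0^2}4.$$
The last inequality holds for large $C_2$, since $\binom Kr\ge(K/r)^r$ and $N\le h^5$.

**Step 3: The two sets have the same sum.** Given a balanced $z$, the count $X_{j}$ of the word $(j,1)$ is a sum of $N$ independent indicators. Its mean is $(L/h)\sum_{k\in U(z)}b_{kj}$.

By Hoeffding's inequality, $X_j$ deviates from its mean by $L/(2h)$ or more with probability at most $2e^{-L/(2h^2r)}\le2e^{-h/2}$. Outside these events, rounding $hX_j/L$ recovers $\sum_{k\in U(z)}b_{kj}$ for every $j$.

The same holds for $z'$, and the total failure probability is at most $4he^{-h/2}\le\pi_0^2/4$. Thus, with probability at least $\pi_0^2/2$, the symmetric difference $W=U(z)\triangle U(z')$ satisfies
$$1\le|W|\le2r,\qquad\sum_{k\in W}b_k=0\ \text{ in }\mathbb F_2^h.\tag{10}$$

**Step 4: Solving LPN.** Replace $z'$ by the output of the average-case sampler with $\eta=\pi_0^2/4$. The sampler does not see $z$, so the joint law changes by at most $\eta$. Hence (10) still holds with probability at least $\pi_0^2/4$.

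Condition (10) can be checked. After $O(h/\pi_0^2)$ independent trials, we find such a set $W$ with probability at least $1-2^{-h}$. The total time is $2^{O(\sqrt h\log h)}$.

Apply this procedure to the vectors $b_k$ of $K$ LPN samples, without looking at the labels $y_k$. If the labels are uniform, $\sum_{k\in W}y_k$ is a uniform bit. Otherwise it equals $\sum_{k\in W}e_k$, and
$$\mathbb E\big[(-1)^{\sum_{k\in W}y_k}\,\big|\,W\big]=(1-2\tau)^{|W|}\ge(1-2\tau)^{2r}.$$
Averaging over $2^{O(r)}$ fresh batches distinguishes the two cases within the stated time. ∎

## 6. Discussions and future work

Theorem 1 locates the boundary of efficient inference in LDA. Log-concavity, previously known to be sufficient, is also necessary for a fixed symmetric prior unless NP = RP. Any general guarantee for a Markov chain or variational method at $\alpha<1$ must therefore restrict the topics or the documents.

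Several questions remain. Theorem 2 does not decide whether polynomial time is possible when $K(1-\alpha)$ tends to infinity slowly, for instance logarithmically. The constant $c(\alpha)$ in Theorem 1 is very small, and we have not tried to optimize it.

Theorem 3 concerns fixed total concentration, uses many more topics than vocabulary words, and requires the sampler to reach inverse polynomial error. We do not know whether documents drawn from the model remain hard when $\alpha<1$ is fixed. The answer may involve a second threshold below one.

## 7. Proof of the log-convexity lemma

**Proof of Lemma 2.** Write $\epsilon=1-\alpha$ and $u_j=\psi_j/j!$. By (3), we have $u_j'=u_{j-1}$, and $c_j/c_{j-1}=1-\epsilon/j\ge\alpha$ for $j\ge1$. Comparing coefficients gives $u_m\ge\alpha u_{m-1}$ on $[0,\infty)$. Hence $\ell'=u_{m-1}/u_m$ lies in $[0,1/\alpha]$.

For the second derivative, set $c_{-1}=c_{-2}=0$ and
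$$H_j=\begin{pmatrix}c_j&c_{j-1}\\c_{j-1}&c_{j-2}\end{pmatrix},\qquad H(y)=\begin{pmatrix}u_m&u_{m-1}\\u_{m-1}&u_{m-2}\end{pmatrix}=\sum_{j=0}^m\frac{y^j}{j!}H_{m-j}.$$
Then $\ell''=\det H(y)/u_m^2$. For $j\ge2$,
$$\det H_j=c_{j-1}c_{j-2}\Big(\frac{c_j}{c_{j-1}}-\frac{c_{j-1}}{c_{j-2}}\Big)=\frac{\epsilon\,c_{j-1}c_{j-2}}{j(j-1)}>0,$$
so $H_j$ is positive definite. This is the point at which $\alpha<1$ is decisive.

The matrix $H_0=\mathrm{diag}(1,0)$ is positive semidefinite. The matrix $H_1=\left(\begin{smallmatrix}\alpha&1\\1&0\end{smallmatrix}\right)$ has smallest eigenvalue at least $-1$.

By (4), $\det H_m\ge\alpha^2\epsilon/m^4$ and $\operatorname{tr}H_m\le2$. The smallest eigenvalue of $H_m$ is therefore at least $\alpha^2\epsilon/(2m^4)$. For $0\le y\le1$, the choice of $m$ gives
$$\lambda_{\min}(H(y))\ge\frac{\alpha^2\epsilon}{2m^4}-\frac1{(m-1)!}\ge\frac{\alpha^2\epsilon}{4m^4}.$$
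Finally, $\lambda_{\max}(H(y))\ge u_m$ and $u_m\le e^y<3$. It follows that
$$\ell''\ge\frac{\lambda_{\min}(H(y))}{u_m}\ge\frac{\alpha^2\epsilon}{12m^4}=\kappa.\qquad∎$$
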